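\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\def\R{\mathbb R}
\def\ve{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[A counting identity for coverings]
{Amenable coverings and the bottom of the spectrum: a counting identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballmann, Matthiesen, and Polymerakis proved that amenable Riemannian coverings
preserve the bottom of the spectrum of Schr\"odinger operators.
We give a short proof of their theorem, in full generality,
in which one exact formula replaces fundamental domains and cutoff estimates.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This note concerns the fact that the bottom of the spectrum of a Schr\"odinger operator
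does not change when the operator is lifted to an amenable covering.

Given a connected Riemannian manifold $M$, complete or not,
write $\Lip_c(M)$ for the space of compactly supported real Lipschitz functions on $M$.
For a smooth potential $V\colon M\to\R$, put
\begin{equation}\label{bottom}
  \lambda_0(M,V)
  = \inf_{0\ne f\in\Lip_c(M)} \frac{\int_M(|\nabla f|^2+Vf^2)}{\int_M f^2}.
\end{equation}
We allow the value $-\infty$.
When the infimum is finite, it is the lowest point of the spectrum
of the Friedrichs extension of $\Delta+V$.

From now on, $\pi\colon M_1\to M_0$ is a Riemannian covering of connected manifolds,
$V_0$ is a smooth potential on $M_0$, and $V_1=V_0\circ\pi$.
We reserve the letter $M$ for the common universal covering space,
with projections $\pi_1\colon M\to M_1$ and $\pi_0=\pi\circ\pi_1$
and corresponding deck groups $\Gamma_1\subseteq\Gamma_0$.
The group $\Gamma_0$ acts from the right on the set of cosets $X=\Gamma_1\backslash\Gamma_0$.
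The following well-known inequality needs no hypothesis on this action.

\begin{thm}\label{down}
We always have $\lambda_0(M_0,V_0)\le\lambda_0(M_1,V_1)$.
\end{thm}

The question of equality goes back to Brooks \cite{Br1,Br2}.
In \cite[Theorem 1]{Br2}, he obtained equality for the Laplacian
on normal coverings with amenable deck group,
the base being complete and of finite topological type.
B\'erard and Castillon \cite[Theorem 1.1]{BC} admitted potentials and non-normal coverings,
over a complete base with finitely generated fundamental group.
Ballmann, Matthiesen, and Polymerakis \cite[Theorem 1.2]{BMP}
removed all restrictions on the base.
Theirs is the result which we reprove:

\begin{thm}\label{up}
Suppose that $\Gamma_0$ acts amenably on $X$. Then
\[ \lambda_0(M_0,V_0)=\lambda_0(M_1,V_1). \]
\end{thm}

\emph{Amenability} means that $\ell^\infty(X)$ carries a $\Gamma_0$-invariant mean.
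Like \cite{BC} and \cite{BMP}, we use it in the equivalent form of F\o{}lner's condition
(see \cite[Theorems 4.4 and 4.9]{Ro}):
given a finite set $G\subseteq\Gamma_0$ and $\ve>0$,
one can find a finite set $\emptyset\ne F\subseteq X$ with
\begin{equation}\label{folner}
  |F\cap Fg|\ge(1-\ve)|F| \quad\text{for every $g\in G$.}
\end{equation}

The proof in \cite{BMP}, which is also the one presented in the later survey \cite[Section 4]{BP1},
lifts a test function to $M_1$, cuts it off, and estimates the error.
This requires a complete auxiliary metric, Dirichlet fundamental domains,
a bound on the overlap of metric balls, uniform Lipschitz bounds for a partition of unity on $M_1$,
and a count of the domains on which the cutoff takes effect.
For extensions to other differential operators and to orbifolds, see \cite{Po} and \cite{BP2}.
A different method, due to Ji, Li, and Wang \cite{JLW},
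averages a positive supersolution with an invariant mean.
It relies on Green's function estimates and applies to normal coverings
under assumptions on curvature and volume; see again \cite[Section 4]{BP1}.

Our argument needs none of these tools.
We split the test function on $M_0$ into finitely many pieces with small support
and copy each piece to the sheets labelled by $F$.
The energy of the result can be computed exactly:
it is a linear combination of finitely many numbers $|F\cap Fg|$,
with coefficients independent of $F$ (Lemma~\ref{identity}).
Then \eqref{folner} applies as it stands.

Building test functions from F\o{}lner sets is the idea of Brooks,
and summing over $F$ a partition of unity adapted to the given test function is taken from \cite{BMP}.
What we add is the choice of pieces which makes an exact evaluation possible.
Theorem~\ref{down} is proved in Section~\ref{secdown} by the method of \cite[Section 4]{BMP},
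and we claim no novelty there.

\section{Sheets and transition elements}
\label{secsheet}

The manifold $M_0$ has an open cover by simply connected sets
whose pairwise intersections are connected or empty.
Sufficiently small convex balls have these properties,
as does any good cover \cite[Theorem 5.1]{BT}.
Let $U_1,\dots,U_n$ be members of such a cover.

\begin{lem}\label{sheets}
There are elements $g_{ij}\in\Gamma_0$ and, for each $i$,
a labelling $(U_i^a)_{a\in X}$ of the sheets of $\pi$ over $U_i$ with the following property.
If $b=ag_{ij}$, then $\pi$ maps $U_i^a\cap U_j^b$ isometrically onto $U_i\cap U_j$.
If $b\ne ag_{ij}$, then $U_i^a\cap U_j^b$ is empty.
\end{lem}

\begin{proof}
Choose continuous sections $s_i\colon U_i\to M$ of $\pi_0$.
For $a=\Gamma_1g\in X$, the map $s_i^a=\pi_1\circ g\circ s_i$
is a section of $\pi$ which does not depend on the representative $g$.
For $x\in U_i$, the group $\Gamma_0$ acts simply transitively on $\pi_0^{-1}(x)$,
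and $\pi^{-1}(x)$ is the quotient of this fibre by $\Gamma_1$.
Hence $a\mapsto s_i^a(x)$ is a bijection from $X$ to $\pi^{-1}(x)$,
and the sets $U_i^a=s_i^a(U_i)$ are the sheets over $U_i$.

If $U_i\cap U_j$ is empty, take $g_{ij}=1$.
Otherwise, choose $g_{ij}$ so that $s_i=g_{ij}\circ s_j$ at one point of $U_i\cap U_j$.
By uniqueness of lifts, this holds on the whole connected set $U_i\cap U_j$,
and so $s_i^a=s_j^{ag_{ij}}$ there.
Thus $s_i^a(x)=s_j^b(x)$ holds for all $x\in U_i\cap U_j$ if $b=ag_{ij}$,
and for none if $b\ne ag_{ij}$.
\end{proof}

\section{Lifting piecewise}
\label{secup}

Given $\lambda\in\R$, consider the bilinear forms
\begin{equation*}
  Q_k(f,h)=\int_{M_k}\big(\langle\nabla f,\nabla h\rangle+(V_k-\lambda)fh\big)
\end{equation*}
on $\Lip_c(M_k)$, $k=0,1$.
By \eqref{bottom},
\begin{equation}\label{sign}
  \lambda_0(M_k,V_k)<\lambda
  \iff
  \text{$Q_k(f,f)<0$ for some $f\in\Lip_c(M_k)$.}
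\end{equation}

Let $f\in\Lip_c(M_0)$, and cover $\supp f$ by sets $U_1,\dots,U_n$ as in Section~\ref{secsheet}.
Using a smooth partition of unity, write
\begin{equation*}
  f=f_1+\dots+f_n, \quad\text{where $f_i\in\Lip_c(M_0)$ and $\supp f_i\subseteq U_i$.}
\end{equation*}
Let $f_i^a\in\Lip_c(M_1)$ be equal to $f_i\circ\pi$ on the sheet $U_i^a$ and to zero elsewhere.
For a finite set $F\subseteq X$, put
\begin{equation*}
  f^F=\sum_{i=1}^n\sum_{a\in F}f_i^a\in\Lip_c(M_1).
\end{equation*}

\begin{lem}\label{identity}
For every finite $F\subseteq X$,
\begin{equation*}
  Q_1(f^F,f^F)=\sum_{i,j=1}^n|F\cap Fg_{ij}|\,Q_0(f_i,f_j).
\end{equation*}
\end{lem}

\begin{proof}
The integrand of $Q_0(f_i,f_j)$ vanishes outside $U_i\cap U_j$.
The integrand of $Q_1(f_i^a,f_j^b)$ is its lift on $U_i^a\cap U_j^b$ and vanishes elsewhere.
By Lemma~\ref{sheets},
\begin{equation*}
  Q_1(f_i^a,f_j^b)=
  \begin{cases}
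    Q_0(f_i,f_j) & \text{if $b=ag_{ij}$,}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation*}
Exactly $|F\cap Fg_{ij}|$ pairs $(a,b)\in F\times F$ satisfy $b=ag_{ij}$,
so the formula follows by bilinearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{up}]
Take any real $\lambda>\lambda_0(M_0,V_0)$.
By \eqref{sign}, there is an $f$ with $Q_0(f,f)<0$.
Fix $f_i$ and $g_{ij}$ as above.
Given $\ve>0$, choose $F$ as in \eqref{folner} for $G=\{g_{ij}\mid 1\le i,j\le n\}$.
Then all the ratios $|F\cap Fg_{ij}|/|F|$ lie in $[1-\ve,1]$.
Since $\sum_{i,j}Q_0(f_i,f_j)=Q_0(f,f)$, Lemma~\ref{identity} gives
\begin{equation*}
  \frac{Q_1(f^F,f^F)}{|F|}\le Q_0(f,f)+\ve\sum_{i,j=1}^n|Q_0(f_i,f_j)|.
\end{equation*}
The $f_i$ do not depend on $\ve$, so this is negative for small $\ve$,
and $\lambda_0(M_1,V_1)<\lambda$ by \eqref{sign}.
As $\lambda$ was arbitrary, $\lambda_0(M_1,V_1)\le\lambda_0(M_0,V_0)$,
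also when the latter is $-\infty$.
The opposite inequality is Theorem~\ref{down}, which we prove next.
\end{proof}

\section{Descending}
\label{secdown}

Let $h\in\Lip_c(M_1)$.
Following \cite{BMP}, let $h_0(x)$ be the $\ell^2$-norm of the restriction of $h$ to $\pi^{-1}(x)$.
The function $h_0$ on $M_0$ vanishes outside the compact set $\pi(\supp h)$.

Let $U\subseteq M_0$ be an open ball whose closure lies in an evenly covered open set $U'$.
The compact set $\supp h\cap\pi^{-1}(\bar U)$ is contained in finitely many sheets over $U'$,
given by sections $\sigma_1,\dots,\sigma_m$ of $\pi$.
On $U$ we therefore have $h_0=|H|$, with the Lipschitz map
\begin{equation*}
  H=(h\circ\sigma_1,\dots,h\circ\sigma_m)\colon U\to\R^m.
\end{equation*}
By the triangle inequality, $|h_0(x)-h_0(x')|\le|H(x)-H(x')|$ on $U$.
It follows that $h_0\in\Lip_c(M_0)$
and that $|dh_0(v)|\le|dH(v)|$ for all $v\in T_xM_0$,
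at every $x\in U$ where $h_0$ and $H$ are differentiable.
Squaring and summing over an orthonormal basis of $T_xM_0$, we obtain
\begin{equation}\label{fibre}
  |\nabla h_0(x)|^2\le\sum_{y\in\pi^{-1}(x)}|\nabla h(y)|^2,
  \quad\text{while}\quad
  h_0(x)^2=\sum_{y\in\pi^{-1}(x)}h(y)^2,
\end{equation}
for almost every $x\in M_0$.

\begin{proof}[Proof of Theorem~\ref{down}]
The integral of a function over $M_1$ is the integral over $M_0$ of its sums along the fibres.
Hence \eqref{fibre} yields $Q_0(h_0,h_0)\le Q_1(h,h)$ for all $h$ and $\lambda$.
By \eqref{sign}, every $\lambda$ which exceeds $\lambda_0(M_1,V_1)$ also exceeds $\lambda_0(M_0,V_0)$.
\end{proof}

\section{Final remarks}

The ratios $|F\cap Fg|/|F|$ are the matrix coefficients of the unit vector $|F|^{-1/2}1_F$
in the representation of $\Gamma_0$ on $\ell^2(X)$.
Lemma~\ref{identity} is thus a counterpart for manifolds of the familiar computation
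by which F\o{}lner sets give one half of Kesten's criterion for random walks \cite{Ke}.
For compact $M_0$, the approach to the bottom of the spectrum
through almost invariant vectors is due to Sunada \cite{Su}.

The proof of Lemma~\ref{identity} uses only that $Q_0$ is the integral of a local bilinear expression
and that $Q_1$ is the integral of its lift.
For instance, let $D_0$ be a linear differential operator on a Riemannian vector bundle over $M_0$,
with lift $D_1$, and let $f\ne0$ be a smooth section with compact support.
Applying the lemma to the forms $\langle f,h\rangle_{L^2}$
and $\langle(D_k-\lambda)f,(D_k-\lambda)h\rangle_{L^2}$,
we get for amenable coverings, with $F$ chosen as in Section~\ref{secup}, that
\begin{equation*}
  \frac{\|(D_1-\lambda)f^F\|_{L^2}}{\|f^F\|_{L^2}}
  \longrightarrow
  \frac{\|(D_0-\lambda)f\|_{L^2}}{\|f\|_{L^2}}
  \quad\text{as $\ve\to0$.}
\end{equation*}
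Consequently, if $D_0$ is essentially self-adjoint on such sections,
then the spectrum of its closure lies in the spectrum of every self-adjoint extension of $D_1$.
This inclusion is due to Polymerakis \cite{Po},
who also treats boundary conditions and the essential spectrum.

\end{document}
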